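\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}

\title{\textbf{\textsf{Which mimetic gravity is an effective\\ polymer quantum gravity?}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textsf{Limiting curvature mimetic gravity reproduces effective loop quantum cosmology (LQC) for isotropic universes, but the agreement is known to fail for Bianchi I models. We determine how far this obstruction reaches and then remove it. First, no analytic polymer Hamiltonian with the correct classical limit admits a Friedmann equation that relates only density, expansion and shear scalar. This excludes all mimetic potentials built from the linear and quadratic invariants of $\nabla_\mu\nabla_\nu\phi$. Second, once the cubic invariant is allowed, we characterise the polymer Hamiltonians that are mimetic and give a single-valued covariant action with three degrees of freedom for each of them. Among the usual sine polymerisations, exactly the improved dynamics of Ashtekar and Wilson-Ewing qualifies. Third, we give an explicit action with this Bianchi I sector that has neither ghost nor gradient instabilities on flat isotropic backgrounds, including at the bounce, for any scalar field whose potential stays below $3/10$ of the critical density.}
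\end{abstract}

\section{Introduction}

Mimetic gravity \cite{CM1} adds to general relativity a scalar field $\phi$ whose gradient is constrained to be a unit timelike vector. With a suitable potential $f(\Box\phi)$, it has bouncing solutions \cite{CM2} that obey the effective Friedmann equation of loop quantum cosmology (LQC) \cite{BSS,LLNW}. This raised the hope of describing holonomy corrections by a covariant action. Bodendorfer, Mele and M\"unch \cite{BMM} tested the idea on Bianchi I models. They found that the mimetic Hamiltonian contains terms quadratic in the connection, which have no counterpart on the polymer Hilbert space, and argued that no other $f(\Box\phi)$ can remove them. Spherical symmetry had been examined in \cite{BLLN}.

Later work enlarged the class of actions. Han and Liu \cite{HL} obtained a fully polymerised spherically symmetric Hamiltonian from a potential defined on a double cover of the two invariants $\Box\phi$ and $\nabla_\mu\nabla_\nu\phi\,\nabla^\mu\nabla^\nu\phi$. Covariant actions for large families of spherical models were reconstructed in \cite{GLSW,GL}. Theories that limit both expansion and shear were proposed in \cite{SYTQ}, and Afshordi and Giesel \cite{AG} recently derived the isotropic LQC bounce from a cuscuton action, leaving the anisotropic case open. The spacetimes matched to loop models in these works have at most two distinct principal expansion rates. We are not aware of a covariant action that yields the standard effective Bianchi I dynamics \cite{AWE}, which has three. A second difficulty is that the limiting curvature model has a gradient instability \cite{HAP}, as is typical of mimetic theories \cite{TK}.

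In this paper, we settle the Bianchi I question for mimetic potentials depending on all invariants of $\nabla_\mu\nabla_\nu\phi$. Result \ref{res:nogo} extends the no-go statement of \cite{BMM} to every theory in which the anisotropy enters the Friedmann equation only through the shear scalar. It holds in every open region of phase space and involves no choice of canonical variables. It also explains why no such Friedmann equation has been found in LQC \cite{MSS}, except with a redefined shear \cite{LB} or, in a related polymer model, for restricted initial data \cite{Hassan}. Result \ref{res:class} shows that the cubic invariant is all that was missing: it gives a necessary and sufficient condition for a polymer Hamiltonian to be mimetic, together with the action. Result \ref{res:stable} shows that the action for the dynamics of \cite{AWE} can be chosen free of ghost and gradient instabilities.

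Several of our tools are borrowed. Actions were recovered from polymer Hamiltonians by Legendre transformation in \cite{DS,LLNW,HL}. Auxiliary scalars play the role of our auxiliary tensor in \cite{BSS,SYTQ,AG}. The use of $\phi$ as a clock, which turns the theory into a spatially covariant one, follows \cite{dCH,HL,GL}. Curvature couplings were proposed as a cure for mimetic instabilities in \cite{HNK,ZSML,GHF}, the last of which also considers the nonsingular isotropic model.

Section \ref{sec:review} collects the required background. Section \ref{sec:match} contains the comparison in the Bianchi I sector, and section \ref{sec:pert} treats perturbations. We conclude in section \ref{sec:concl}. The quadratic action is derived in the appendix.

\section{Review}\label{sec:review}

\subsection{Conventions}

We use $8\pi G=1$ and signature $(-,+,+,+)$. Sums over $i,j=1,2,3$ are written explicitly. For a matrix $X$, we set
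\be
e_2(X)=\tfrac12\left[(\tr X)^2-\tr X^2\right],
\ee
which equals $\sum_{i<j}x_ix_j$ in terms of its eigenvalues. Bianchi I metrics are taken to be diagonal on a torus of unit coordinate volume, with scale factors $a_i>0$, volume $V=a_1a_2a_3$ and Hubble rates $H_i=\dot a_i/a_i$ in proper time. The expansion and the shear scalar are
\be
\theta=\sum_iH_i,\qquad \sigma^2=\sum_i\sigma_i^2,\qquad \sigma_i=H_i-\theta/3 .
\ee
Matter is minimally coupled and is not polymerised. The symbol $\simeq$ means equality up to total derivatives.

\subsection{Mimetic gravity: Bianchi I sector}

Let $\phi_\mu=\nabla_\mu\phi$, $K_{\mu\nu}=-\nabla_\mu\nabla_\nu\phi$ and $\chi_n=\tr K^n$. We consider the extended mimetic actions
\be\label{mim}
S=\int d^4x\sqrt{-g}\left[\tfrac12R+\tfrac12\lambda\,(1+\phi_\mu\phi^\mu)+f(\chi_1,\chi_2,\chi_3)\right]+S_m .
\ee
When $\phi_\mu\phi^\mu=-1$, the tensor $K_{\mu\nu}$ is the extrinsic curvature of the slices of constant $\phi$. It is then a $3\times3$ matrix, so that the $\chi_n$ with $n>3$ are polynomials in the first three. The potential may have several branches. In \cite{CM2,BMM}, it depends on $\chi_1$ only.

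For a Bianchi I model with $\phi=t$, the lapse is one and the gravitational Lagrangian is $V(f-\sum_{i<j}H_iH_j)$. Its energy is $\cH_{\rm grav}=-V\Phi$, and conservation of the total energy gives the Friedmann equation
\be\label{mimF}
\rho=\Phi(H_1,H_2,H_3):=\sum_{i<j}H_iH_j+f-\sum_iH_i\frac{\partial f}{\partial H_i}\,.
\ee
Here $\rho=\rho_m+\rho_d$ is the total density, and the integration constant appears as mimetic dust, $\rho_d\propto1/V$. We will use two properties of \eqref{mimF}. On each branch, $\Phi$ is symmetric in the $H_i$ and independent of the $a_i$. If $f$ does not depend on $\chi_3$, then $\Phi$ is a function of $\theta=\chi_1$ and $\sigma^2=\chi_2-\chi_1^2/3$ alone.

\subsection{Loop quantum cosmology}

As in \cite{BMM}, the phase space variables are $p_i=V/a_i$ and $c^i$, with $\{c^i,p_j\}=\delta^i_j$. It is convenient to write any effective gravitational Hamiltonian as
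\be\label{Hpoly}
\cH_{\rm grav}=-V\,W(b,p),\qquad b_i=\frac{p_ic^i}{V}=\frac{c^i}{a_i}\,.
\ee
The Hamiltonian constraint and the equation of motion for $p_i$ then read
\be\label{eom}
\rho=W,\qquad u_i:=\frac{\dot p_i}{p_i}=\theta-H_i=\frac{\partial W}{\partial b_i}\,.
\ee
General relativity corresponds to $W=\sum_{i<j}b_ib_j$.

On the polymer Hilbert space, the connection can enter only through point holonomies, that is, through exponentials of the $c^i$. We call \eqref{Hpoly} a \emph{polymer Hamiltonian} if, for each $p$,
\begin{itemize}
\item[(P1)] $W$ is a real-analytic function of $b\in\mathbb R^3$ that is almost periodic, i.e.\ a uniform limit of trigonometric polynomials;
\item[(P2)] $W=\sum_{i<j}b_ib_j+O(|b|^3)$.
\end{itemize}
Every finite sum of products of point holonomies with the correct low curvature limit is included, however its coefficients and frequencies depend on $p$. The main example is the improved dynamics of Ashtekar and Wilson-Ewing \cite{AWE},
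\be\label{AWE}
W_{\rm LQC}=\frac1{\ell^2}\sum_{i<j}\sin(\ell b_i)\sin(\ell b_j),\qquad \rho_c=\frac{3}{\ell^2}\,,
\ee
where $\ell$ is the Barbero--Immirzi parameter times the square root of the area gap, and $\rho_c$ is the critical density.

We need three standard facts about an almost periodic function $w$ on $\mathbb R^2$, see e.g.\ \cite{Shubin}. The mean $\hat w(k)$ of $w(x)e^{-ik\cdot x}$ over discs of radius tending to infinity exists for every $k$. It is non-zero for at most countably many $k$. The numbers $\hat w(k)$ determine $w$.

\section{Matching mimetic and polymer dynamics}\label{sec:match}

\subsection{Strategy}

In \cite{BMM}, two theories are identified if a canonical transformation that keeps the $p_i$ fixed maps one $\cH_{\rm grav}$ to the other. Any such transformation preserves the $a_i$, the $H_i$ and $\rho=-\cH_{\rm grav}/V$. For our negative statements, we use only this consequence: we say that a polymer Hamiltonian \emph{agrees} with a theory on a set of states if the values $(a_i,H_i,\rho)$ obtained from \eqref{eom} satisfy the Friedmann equation of that theory. Our positive statements will give equality of the Hamiltonians and symplectic structures. There are three steps:
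\begin{enumerate}
\item We show that the Friedmann equation at low curvature determines $W$ everywhere.
\item We use this to transfer the symmetries of \eqref{mimF} to $W$, and check which of them are compatible with almost periodicity.
\item We construct a covariant action for every $W$ that passes this test.
\end{enumerate}

\subsection{From the Friedmann equation to the Hamiltonian}\label{sec:recon}

Fix $p$. By (P2), the Hessian of $W$ at $b=0$ has eigenvalues $2,-1,-1$. Hence $b\mapsto u=\nabla W(b)$ has an analytic inverse $b(u)$ on a ball around $u=0$. On this ball, the density is an analytic function $\hat\rho(u)=W(b(u))$ of the velocities. The Legendre transform $W^*(u)=u\cdot b(u)-\hat\rho(u)$ satisfies $\nabla W^*=b(u)$, and therefore
\be
\frac{d}{ds}\,\frac{W^*(su)}{s}=\frac{\hat\rho(su)}{s^2}\,.
\ee
Since $W^*=O(|u|^2)$, integration gives
\be\label{recon}
W^*(u)=\int_0^1\hat\rho(su)\,\frac{ds}{s^2}\,.
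\ee
Thus $\hat\rho$ determines $b(u)$, hence $W$ near $b=0$, and by analyticity $W$ on all of $\mathbb R^3$.

Symmetries are inherited as well. If $\hat\rho(Ou)=\hat\rho(u)$ for an orthogonal matrix $O$, then \eqref{recon} gives $W^*(Ou)=W^*(u)$. Differentiating, we find $b(Ou)=Ob(u)$, so that $W(Ob)=W(b)$ near zero. Using analyticity again,
\be\label{transfer}
\hat\rho\circ O=\hat\rho\quad\Longrightarrow\quad W(Ob)=W(b)\quad\text{for all }b\in\mathbb R^3 .
\ee

\subsection{Obstruction for the shear scalar}

Still at fixed $p$, consider the Jacobian
\be
J(b)=\det\frac{\partial(\rho,\theta,\sigma^2)}{\partial(b_1,b_2,b_3)}\,.
\ee
By \eqref{eom}, it is analytic on $\mathbb R^3$. It therefore either vanishes identically or is non-zero on an open dense set.

Suppose that $J\equiv0$. Near $b=0$, we may use $u$ as a coordinate, with
\be
\theta=\tfrac12\sum_iu_i,\qquad \sigma^2=\sum_i\Big(u_i-\tfrac13\sum_ju_j\Big)^2 .
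\ee
Away from the axis $u_1=u_2=u_3$, the forms $d\theta$ and $d\sigma^2$ are independent. Their common kernel is spanned by the generator of rotations about this axis. Then $d\hat\rho\wedge d\theta\wedge d\sigma^2=0$ means that $\hat\rho$ is invariant under these rotations. By \eqref{transfer}, so is $W$.

Let $w$ be the restriction of $W$ to the plane $b_1+b_2+b_3=0$. It is almost periodic and rotation invariant, so $\hat w(k)$ depends only on $|k|$. A non-zero coefficient at some $k\neq0$ would give a whole circle of non-zero coefficients, which is uncountable. Hence $w$ is constant. But (P2) gives $w=-\frac12|b|^2+O(|b|^3)$, a contradiction.

So $J\neq0$ on an open dense set, and every non-empty open set of $b$ is mapped to a set of values $(\rho,\theta,\sigma^2)$ with non-empty interior. Such a set is not contained in countably many graphs of continuous functions $\rho=\Phi(\theta,\sigma^2)$. We have shown the following.

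\begin{result}\label{res:nogo}
For every polymer Hamiltonian and every $p$, the quantities $\rho$, $\theta$ and $\sigma^2$ are functionally independent on every non-empty open set of connections. In particular, no polymer Hamiltonian agrees with a mimetic theory $f(\chi_1,\chi_2)$ on an open subset of phase space, whichever branches of $f$ are used.
\end{result}

The same conclusion holds for any theory with a Friedmann equation that relates only $\rho$, $\theta$, $\sigma^2$ and the $a_i$. This includes the cuscuton model of \cite{AG}, which amounts to adding a function of $\theta$ to the Einstein--Hilbert Lagrangian. There is no conflict with \cite{HL}: when two of the $H_i$ coincide, $\chi_1$ and $\chi_2$ determine $\chi_3$ up to a twofold ambiguity. Nor is there one with \cite{Hassan}, where the ratio of the two anisotropy momenta is fixed.

Analyticity cannot be dropped from a local statement, because any smooth function near a point extends to a smooth periodic one. It was not used in the step involving $w$, however. That step applies directly to the Hamiltonian found in \cite{BMM}, which is rotation invariant for all $b$.

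\subsection{Covariant action}\label{sec:action}

Let us now admit $\chi_3$. Suppose that, for every $p$, a polymer Hamiltonian agrees with a fixed branch of \eqref{mim} on the states with small $b$ and $\rho>0$. For small $\epsilon>0$, these states cover a neighbourhood of $u=(\epsilon,\epsilon,\epsilon)$. There, \eqref{mimF} shows that $\hat\rho$ is symmetric in the $u_i$ and takes the same values for any two given $p$. Both properties extend to a ball around $u=0$ by analyticity. Section \ref{sec:recon} then gives the necessary condition
\be\label{cond}
W\text{ is independent of }p\text{ and symmetric in }b_1,b_2,b_3 .
\ee

To prove that \eqref{cond} is sufficient, we regard the $b_i$ as the eigenvalues of a symmetric matrix $B$. A real-analytic symmetric function of the eigenvalues is a real-analytic function $W(B)$ of the matrix \cite{TFV}. For \eqref{AWE}, this is explicit:
\be\label{AWEB}
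W_{\rm LQC}(B)=\frac1{2\ell^2}\left[(\tr\sin\ell B)^2-\tr\sin^2\ell B\right].
\ee
We promote $B$ to a symmetric tensor field $B_{\mu\nu}$, which a multiplier $\xi^\mu$ keeps orthogonal to $\phi^\mu$. We also introduce the scalar
\be
r=G^{\mu\nu}\phi_\mu\phi_\nu-e_2(K),
\ee
where $G_{\mu\nu}$ is the Einstein tensor. By the Gauss equation, $r=\frac12R^{(3)}$ when $\phi_\mu\phi^\mu=-1$. Let $\cW(B,r)$ be any smooth scalar function with $\cW(B,0)=W(B)$. Its values for non-spatial $B$ will be irrelevant. Our action is
\be\label{action}
\begin{split}
S=\int d^4x\sqrt{-g}\,\Big[&\tfrac12R+\tfrac12\lambda\,(1+\phi_\mu\phi^\mu)+\xi^\mu B_{\mu\nu}\phi^\nu\\
&+e_2(K-B)-e_2(B)+\cW(B,r)-r\Big]+S_m .
\end{split}
\ee
We call $\cW=W+r$ the \emph{minimal} choice. In this case, $r$ drops out of \eqref{action}.

The action is diffeomorphism invariant and $\phi_\mu\neq0$. The equation for $\phi$ thus follows from the other equations by the Noether identity, and we may set $\phi=t$ before varying. The multipliers then impose unit lapse and $B_{\mu\nu}\phi^\nu=0$. The equations for the lapse and for $B_{\mu\nu}\phi^\nu$ only determine $\lambda$ and $\xi^\mu$, algebraically. All remaining equations follow from the action with these constraints inserted, as a functional of the spatial metric $q_{ab}$, the shift $N^a$, $B_{ab}$ and the matter fields. Using
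\be
\tfrac12\sqrt{-g}\,R\simeq\sqrt q\,\big(r-e_2(K)\big),\qquad
e_2(K-B)=e_2(K)+e_2(B)+\tr(BK)-\tr B\tr K,
\ee
its Lagrangian is
\be\label{first}
L=\sqrt q\,\big[\tr(BK)-\tr B\,\tr K+\cW(B,r)\big]+L_m,\qquad K_{ab}=\tfrac12\dot q_{ab}-D_{(a}N_{b)} .
\ee

This is linear in $\dot q_{ab}$ and hence already in canonical form. The momentum is
\be
P^{ab}=\tfrac12\sqrt q\,\big(B^{ab}-q^{ab}\tr B\big)\quad\Longleftrightarrow\quad
B^{ab}=\frac{2P^{ab}-q^{ab}q_{cd}P^{cd}}{\sqrt q}\,,
\ee
and the gravitational part of \eqref{first} becomes
\be\label{can}
L\simeq P^{ab}\dot q_{ab}-N^a\cH_a-\cH_{\rm grav},\qquad \cH_a=-2D_bP^b{}_a,\qquad \cH_{\rm grav}=-\sqrt q\,\cW(B,r).
\ee
The relation between $B$ and $P$ is linear and invertible, so neither Dirac brackets nor branches appear. The $\cH_a$, with their matter contributions, are the usual first class generators of spatial diffeomorphisms. They commute with the integrated Hamiltonian, which is the integral of a scalar density, so there are no further constraints. Apart from matter, the theory has $(12-2\cdot3)/2=3$ degrees of freedom per point. The dust density is $\rho_d=\cW-\rho_m$.

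\subsection{Bianchi I sector of the action}

Diagonal homogeneous fields are precisely those invariant under the translations and the three coordinate reflections of the torus. The field equations evaluated on them have the same invariance, so they are equivalent to the equations of the reduced action \cite{Palais}. With $B^a{}_b=\mathrm{diag}(b_1,b_2,b_3)$, $N^a=0$ and $r=0$, \eqref{first} gives
\be
L=V\sum_ib_i(H_i-\theta)+VW(b)+L_m=-\sum_ic^i\dot p_i+VW(b)+L_m,\qquad c^i=\frac{Vb_i}{p_i}\,.
\ee
This is the polymer system \eqref{Hpoly} with $\{c^i,p_j\}=\delta^i_j$, on the whole phase space. It is coupled to the matter and to dust of arbitrary mass, which may be zero.

It remains to relate the minimal action to \eqref{mim}. The equation for $B$ is $\partial W/\partial B_{ab}=q^{ab}\tr K-K^{ab}$. By (P2) and the implicit function theorem, it has an analytic solution $B=K+O(K^2)$ near $K=0$. Inserting this solution yields the potential
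\be\label{fK}
f=e_2(K-B)+W(B)-e_2(B)\,\big|_{B=B(K)} .
\ee
This is a symmetric convergent power series in the eigenvalues of $K$, and hence an analytic function of $\chi_1,\chi_2,\chi_3$. At higher curvature, the other solutions for $B$ give the other branches of $f$, all of which are contained in \eqref{action}.

\begin{result}\label{res:class}
A polymer Hamiltonian agrees at low curvature with a mimetic theory \eqref{mim} if and only if $W$ is independent of $p$ and symmetric in the $b_i$. In that case, it is exactly the Bianchi I Hamiltonian of the covariant action \eqref{action}, for every $\cW$ with $\cW(B,0)=W(B)$. The potential $f$ necessarily depends on $\chi_3$.
\end{result}

Let us apply this to the usual substitution $c^i\to\sin(\mu_ic^i)/\mu_i$, with arbitrary positive functions $\mu_i(p)$. It gives
\be
W=\sum_{i<j}\frac{\sin(\ell_ib_i)\sin(\ell_jb_j)}{\ell_i\ell_j},\qquad \ell_i=\mu_ia_i .
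\ee
The coefficient of $b_i^3b_j$ is $-\ell_i^2/6$, so \eqref{cond} holds if and only if all $\ell_i$ equal one constant $\ell$. This means $\mu_1=\ell\sqrt{p_1/(p_2p_3)}$ and cyclic, which is the scheme of \cite{AWE}. Other arguments that favour this scheme can be found in \cite{MST}, and the analogous selection in spherical symmetry was observed in \cite{GL}. For \eqref{AWE}, equations \eqref{fK} and \eqref{mimF} give
\begin{align}
f&=-\frac{\ell^2}{6}\,(\chi_1\chi_3-\chi_4)+O(\ell^4),\\
\rho&=\frac{\theta^2}{3}-\frac{\sigma^2}{2}+\ell^2\left(\frac{\theta^4}{27}+\frac{\theta^2\sigma^2}{6}-\frac{\sigma^4}{4}-\frac{\theta}{6}\sum_i\sigma_i^3\right)+O(\ell^4).
\end{align}
The cubic invariant of the shear thus appears already in the leading correction.

The minimal action with \eqref{AWEB} also covers a known inhomogeneous model. Take $q=(E^\varphi)^2dx^2/E^x+E^xd\Omega^2$, and write the radial and angular eigenvalues of $B$ as
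\be
b_1=2\sqrt{E^x}\,K_x/E^\varphi,\qquad b_2=b_3=K_\varphi/\sqrt{E^x} .
\ee
The symplectic term in \eqref{can} becomes $-2(K_x\dot E^x+K_\varphi\dot E^\varphi)$ per unit solid angle, and the Hamiltonian is the classical one with $b_i\to\sin(\ell b_i)/\ell$. This is the model called $H_{\rm simple}$ in \cite{HL}, with the diffeomorphism constraint imposed. It was noted there that a covariant Lagrangian for it was missing.

\section{Linear perturbations}\label{sec:pert}

\subsection{Quadratic action}

The Bianchi I sector leaves the dependence of $\cW$ on $r$ free. We take
\be
\cW=W(B)+F(B)\,r+\tfrac12Y(B)\,r^2
\ee
and couple a scalar field $\psi$ with potential $U(\psi)$. On a flat isotropic background, $B^a{}_b=b\,\delta^a_b$. Subscripts on $W$ and $F$ will denote derivatives with respect to the eigenvalues at this point, and we set
\be
\alpha=-\tfrac12W_{11},\qquad A=W_{12}-W_{11},\qquad C=A-3\alpha,\qquad \nu=F_1/\alpha .
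\ee
The background equations are
\be\label{bg}
W=\rho=\rho_d+\tfrac12\dot\psi^2+U,\qquad 2H=W_1,\qquad 2\dot b=-(\rho_d+\dot\psi^2),
\ee
together with the Klein--Gordon equation. They imply $\dot H=C\dot b$.

The quadratic action is computed in the appendix. There are no vector modes. For $A,\alpha\neq0$ and physical wavenumber $\kappa=k/a\neq0$, the tensor modes $h$ and the scalar modes $\zeta,\delta\psi$ are governed by
\begin{align}
\frac{L_T}{a^3}&=\frac18\left[\frac{\tr\dot h^2}{A}-F\kappa^2\tr h^2\right],\label{LT}\\
\frac{L_S}{a^3}&=\frac{(\dot\zeta+m\,\delta\psi)^2}{\alpha}+\frac{\delta\dot\psi^2}{2}
-\kappa^2\left[\frac{(\delta\psi+g\zeta)^2}{2}+D\zeta^2\right]+(\alpha\nu^2+2Y)\kappa^4\zeta^2-\frac M2\,\delta\psi^2,\label{LS}
\end{align}
where
\be\label{coef}
m=\tfrac12C\dot\psi,\qquad g=A\nu\dot\psi,\qquad M=U''-\tfrac32C\dot\psi^2,\qquad D=-F-\dot\nu-H\nu-\tfrac12g^2 .
\ee
As usual, we say that there are no ghosts and no gradient instabilities if the kinetic and gradient matrices are positive definite. When the $\kappa^4$ term vanishes, this means
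\be\label{pos}
A>0,\qquad F>0,\qquad \alpha>0,\qquad D>0 .
\ee

The minimal choice fails this test. It has $F=1$, $\nu=Y=0$ and $D=-1$, in line with \cite{TK}. The squared propagation speeds of $h$ and $\zeta$ are $c_T^2=A$ and $c_s^2=-\alpha$, so that
\be
\dot H=-\tfrac12\,(c_T^2+3c_s^2)\,(\rho_d+\dot\psi^2).
\ee
For $\rho_d\geq0$, one of them is negative whenever $\dot H>0$, whatever $W$ is. As a check, the limiting curvature model has $\alpha=2\rho/(3\rho_c)$, which reproduces the sound speed found in \cite{HAP}.

For the LQC Hamiltonian \eqref{AWE}, let $z=\sin^2\ell b=\rho/\rho_c$. Then
\be\label{lqcbg}
\alpha=z,\qquad A=1+z,\qquad C=1-2z,\qquad \ell H=\sin\ell b\,\cos\ell b .
\ee
Both kinetic terms are positive for $0<z\le1$. At $\kappa\to0$, \eqref{LT} gives $a^3\dot h\propto1+\rho/\rho_c$. This is the equation for long tensor modes that Javed and Wilson-Ewing obtained from separate Bianchi I universes \cite{JWE}.

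\subsection{A stable completion}

It remains to choose $F$ and $Y$ so that the gradient terms are positive. With $Z=W_{\rm LQC}(B)/\rho_c$, we take
\be\label{model}
\cW=W_{\rm LQC}(B)+F(Z)\,r-\frac{\ell^2}{4}\,(1-Z)\,\eta(Z)^2\,r^2,
\ee
where
\be\label{poly}
F(z)=1-\tfrac32z+\tfrac3{10}z^2+\tfrac14z^3,\qquad \eta(z)=-\tfrac23\,\frac{dF}{dz}=1-\tfrac25z-\tfrac12z^2 .
\ee
This is a polynomial in $r$ and in the traces of powers of $\sin\ell B$. For $\ell\to0$, it tends to $e_2(B)+r$, which is general relativity with dust. On $[0,1]$, we have $\eta\geq\frac1{10}$. Hence $F$ decreases and $F\geq F(1)=\frac1{20}$, which settles the tensor modes.

On the background, $Z=z$ and $\partial Z/\partial b_1=2H/\rho_c$. It follows that
\be
F_1=-\ell^2H\eta,\qquad \nu=-\ell\,\eta\cot\ell b,\qquad \alpha\nu^2=\ell^2(1-z)\eta^2=-2Y,
\ee
so the $\kappa^4$ term in \eqref{LS} cancels. Moreover,
\be
-H\nu=(1-z)\eta,\qquad \frac{d\nu}{db}=\frac{3}{\rho}\left[\eta-2z(1-z)\frac{d\eta}{dz}\right],\qquad \nu^2=\frac3\rho\,(1-z)\eta^2,
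\ee
where we used $\ell^2/z=3/\rho$. Inserting these expressions and \eqref{bg} into \eqref{coef} gives
\be\label{D}
D=D_0+\frac{3}{2\rho}\left(D_1\rho_d+D_2\dot\psi^2\right),
\ee
with
\begin{align}
D_0&=(1-z)\eta-F=\tfrac{z}{20}\,(2-8z+5z^2),\\
D_1&=\eta-2z(1-z)\frac{d\eta}{dz}=\tfrac z{10}+(1-z)\left(1+\tfrac{13}{10}z+2z^2\right),\\
D_2&=D_1-(1-z)(1+z)^2\eta^2 .
\end{align}
On $[0,1]$, we have
\be
0<(1+z)\eta=1+\tfrac35z-\tfrac9{10}z^2-\tfrac12z^3\leq1+\tfrac35z,\qquad \left(1+\tfrac35z\right)^2\leq1+\tfrac{13}{10}z+2z^2 .
\ee
Therefore $D_1\geq D_2\geq z/10$. For $\rho_d\geq0$, we obtain
\be\label{Dbound}
D\geq\frac z{20}\left[2-8z+5z^2+\frac{3(\rho_d+\dot\psi^2)}{\rho}\right].
\ee

If $0<z\leq\frac3{10}$, then $2-8z+5z^2\geq\frac1{20}$, so $D>0$ for any potential. If $z\geq\frac3{10}$, we use $\rho_d+\dot\psi^2\geq\rho-U$ to get
\be
20D\geq z(5-8z+5z^2)-3U/\rho_c .
\ee
The cubic is increasing, because its derivative $5-16z+15z^2$ has no real zero. At $z=\frac3{10}$, it equals $\frac{183}{200}>\frac9{10}$. Hence $D>0$ if $U\leq\frac3{10}\rho_c$, and all conditions \eqref{pos} hold.

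\begin{result}\label{res:stable}
The covariant action \eqref{action} with \eqref{AWEB}, \eqref{model} and \eqref{poly} has three degrees of freedom besides matter, and its Bianchi I sector is exactly the improved dynamics \eqref{AWE}. On every flat isotropic solution with a canonical scalar field and $\rho_d\geq0$, it has no ghosts and no gradient instabilities at all times at which $\rho>0$ and $U\leq\frac3{10}\rho_c$.
\end{result}

All coefficients in \eqref{LT} and \eqref{LS} are regular at the bounce $z=1$ and at the extrema of $H$ at $z=\frac12$, where a potential $f$ would have a branch point. The result covers $\rho_d=0$, and it covers a kinetically dominated bounce followed by inflation.

Conditions \eqref{pos} do not exclude Jeans-type growth, which is present for dust in general relativity too. One might worry that the mixing term in \eqref{LS}, whose coefficient $m/\alpha$ is large at low density, causes much faster growth. The following estimate, in which the coefficients are treated as constant, indicates that it does not. With $\Gamma=D+g^2/2$, the dispersion relation is
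\be
(\omega^2-z\Gamma\kappa^2)(\omega^2-\kappa^2-M)=2\Gamma m^2\kappa^2+\tfrac12zg^2\kappa^4 .
\ee
The right hand side is non-negative, so the roots $\omega^2$ are real. For a negative root with $|\omega^2|\geq-M$, the left hand side is at least $|\omega^2|\kappa^2+z\Gamma\kappa^4$, which forces $|\omega^2|\leq2\Gamma m^2$. Thus $\omega^2\geq-\max(-M,2\Gamma m^2)$ for all $\kappa$. For $U\geq0$, $\Gamma$ is at most of order one, so this bound is set by $\dot\psi^2$ and $U''$ and not by $1/\ell^2$.

\section{Conclusion}\label{sec:concl}

We have determined which polymer Bianchi I Hamiltonians arise from mimetic gravity. The obstruction found in \cite{BMM} comes from a symmetry: a theory that sees the anisotropy only through the shear scalar is invariant under rotations of the anisotropy plane, and a non-constant almost periodic function on that plane cannot be. The cubic invariant reduces these rotations to the permutations of the three axes. After that, every symmetric polymerisation with a fixed physical length scale has a covariant action, and the one of \cite{AWE} has an action without ghost and gradient instabilities through the isotropic bounce.

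These statements have limits. Covariance is meant as in all mimetic theories: the action is diffeomorphism invariant, but the field $\phi$ selects a foliation and carries a third degree of freedom. The actions are not derived from loop quantum gravity, and the Bianchi I sector does not fix their dependence on spatial curvature. In particular, the stable choice \eqref{model} is not unique, and its spherical sector differs from that of the minimal choice. We have studied stability only at linear order around flat isotropic backgrounds, and have not addressed strong coupling or caustics of the mimetic flow. A natural next question is whether one function $\cW$ can give both stable anisotropic bounces and regular black holes with a unique vacuum in the sense of \cite{GL}.

\appendix
\section{Derivation of the quadratic action}

We expand \eqref{first} around \eqref{bg}. By isotropy, scalar, vector and tensor modes decouple. If the eigenvalues of $B$ are $b+\delta b_i$, the second order part of $W$ is
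\be\label{W2}
W^{(2)}=\tfrac12W_{12}\Big(\sum_i\delta b_i\Big)^2-\tfrac12A\sum_i\delta b_i^2 .
\ee

\paragraph{Tensor modes.}
Let $q=a^2e^h$, and let $B=b+\tau$ in the orthonormal frame $ae^{h/2}$, with $h$ and $\tau$ transverse and traceless. Then $\sqrt q=a^3$ and $\tr K=3H$ exactly, while $K=H+\frac12\dot h+O(h^2)$. The curvature $r$ vanishes at first order and is $\simeq-\frac18\kappa^2\tr h^2$ at second order. Hence
\be
L_T/a^3=\tfrac12\tr(\tau\dot h)-\tfrac12A\tr\tau^2-\tfrac18F\kappa^2\tr h^2 .
\ee
Eliminating $\tau=\dot h/(2A)$ gives \eqref{LT}.

\paragraph{Vector modes.}
A spatial diffeomorphism removes the vector perturbation of $q_{ab}$. For the vector part $\tau$ of $\delta B$, what remains is $-\tau^{ab}D_aN_b-\frac12A\tr\tau^2$. The equation for the transverse shift gives $\tau=0$, and the equation for $\tau$ then gives $N^a=0$.

\paragraph{Scalar modes.}
It suffices to consider perturbations that depend on one coordinate $x$. A prime on a field denotes $\partial_x$. We fix the spatial gauge by $q_{ab}=a^2e^{2\zeta}\delta_{ab}$, and write $N^a=(n,0,0)$, $B^a{}_b=\mathrm{diag}(b_1,b_2,b_2)$ and $T=b_1+2b_2$. With $\bar K=H+\dot\zeta-n\zeta'$, we have $K^a{}_b=\mathrm{diag}(\bar K-n',\bar K,\bar K)$, so that
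\be
\tr(BK)-\tr B\tr K=-2T\bar K+2b_2n',\qquad r=-a^{-2}e^{-2\zeta}\,(2\zeta''+\zeta'^2).
\ee
We integrate by parts in $t$ and $x$ and drop the term $n^2\psi'^2$, which is of fourth order. This gives
\begin{align}
L&\simeq a^3e^{3\zeta}\Big\{Q+n\big[2(b_1-b_2)\zeta'-2b_2'-\dot\psi\,\psi'\big]\Big\},\\
Q&=\tfrac23\dot T+\cW+\tfrac12\dot\psi^2-U-\tfrac12a^{-2}e^{-2\zeta}\psi'^2 .
\end{align}
On the background, $Q=0$, which is the last equation of \eqref{bg}. Set $\delta b_2=y$ and $\delta b_1=v+y$, so that $\delta T=v+3y$. At quadratic order, $n$ is a multiplier, and for $k\neq0$ it imposes
\be\label{ycon}
y=-\tfrac12\dot\psi\,\delta\psi .
\ee
The rest of the quadratic Lagrangian is $a^3(Q^{(2)}+3\zeta Q^{(1)})$, where superscripts denote the order.

For a Fourier mode, $r^{(1)}=2\kappa^2\zeta$ and $r^{(2)}\simeq-5\kappa^2\zeta^2$. Using $W_1=2H$, the Klein--Gordon equation and \eqref{ycon}, we find
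\be
Q^{(1)}=\frac1{a^3}\frac{d}{dt}\Big[a^3\big(\tfrac23\delta T+\dot\psi\,\delta\psi\big)\Big]+Fr^{(1)}
=\frac{2}{3a^3}\frac{d}{dt}(a^3v)+2F\kappa^2\zeta .
\ee
Equation \eqref{W2} gives $W^{(2)}=-\alpha v^2+2Cvy+3Cy^2$, and
\be
Q^{(2)}\simeq W^{(2)}-5F\kappa^2\zeta^2+2F_1(v+3y)\kappa^2\zeta+2Y\kappa^4\zeta^2+L_\psi,
\ee
where $L_\psi=\frac12\delta\dot\psi^2-\frac12(\kappa^2+U'')\delta\psi^2$. Adding the two contributions,
\be
\begin{split}
L_S/a^3\simeq{}&-\alpha v^2-2v\,(\dot\zeta-Cy-F_1\kappa^2\zeta)+3Cy^2\\
&+F\kappa^2\zeta^2+6F_1\kappa^2y\zeta+2Y\kappa^4\zeta^2+L_\psi .
\end{split}
\ee
Eliminating $v$ replaces the first two terms by $(\dot\zeta-Cy-F_1\kappa^2\zeta)^2/\alpha$. We expand this square with $F_1=\alpha\nu$ and use
\be
-2a^3\nu\kappa^2\zeta\dot\zeta\simeq a^3\kappa^2(\dot\nu+H\nu)\zeta^2,\qquad 2C\nu+6F_1=2A\nu .
\ee
The result is
\be
\begin{split}
L_S/a^3\simeq{}&\frac{(\dot\zeta-Cy)^2}{\alpha}+\kappa^2\big[(F+\dot\nu+H\nu)\zeta^2+2A\nu\,y\zeta\big]\\
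&+(\alpha\nu^2+2Y)\kappa^4\zeta^2+3Cy^2+L_\psi .
\end{split}
\ee
Inserting \eqref{ycon} and completing the square in the $\kappa^2$ terms gives \eqref{LS} with the coefficients \eqref{coef}.

\end{document}
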